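\documentclass[12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{opr}{Definition}

\title{A short proof of the Frankl--Kupavskii theorem on $q$-dependent families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frankl and Kupavskii found the maximum of $|\ff_1|+\ldots+|\ff_s|$ over all families $\ff_1,\ldots,\ff_s\subset 2^{[n]}$ from which one cannot select pairwise disjoint sets, one from each family, of total size at most $q$. Their result contains Kleitman's classical theorem on families without $s$ pairwise disjoint members. We give a one-page proof that covers all $n\ge q$ and $s\ge 2$ at once. It rests on a Lubell-type inequality, obtained by cutting permutations greedily into blocks, and it uses no shifting, induction or case analysis.
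\end{abstract}

\maketitle

\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$, and let $2^{[n]}$ stand for the collection of all subsets of $[n]$. By a \textit{family} we mean a subset of $2^{[n]}$. This note concerns the following notion from \cite{FK}. For a single family it was studied earlier by Alon and Frankl \cite{AF}.

\begin{opr}
Let $s\ge 2$ and $0\le q\le n$. Families $\ff_1,\ldots,\ff_s\subset 2^{[n]}$ are \textit{$q$-dependent} if any pairwise disjoint sets $F_1\in\ff_1,\ldots,F_s\in\ff_s$ satisfy $|F_1\cup\ldots\cup F_s|>q$. For $q=n$ this says that no such sets exist, and the families are then called \textit{cross-dependent}.
\end{opr}

\noindent\textbf{Example.} Write $q=sm+s-\ell$, where $m\ge 0$ and $\ell\in[s]$. Let $\ell-1$ of the families consist of all sets of size at least $m$, and let the other $s-\ell+1$ consist of all sets of size at least $m+1$. The sizes of $s$ sets, one from each family, add up to at least $q+1$. Hence these families are $q$-dependent.

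\medskip

Frankl and Kupavskii showed that this example is optimal for all values of the parameters. The case $n=q$ of the following statement is \cite[Theorem~1]{FK}, and the general case is \cite[Theorem~2]{FK}.

\begin{thm}[Frankl--Kupavskii \cite{FK}]\label{main}
Let $s\ge 2$, $m\ge 0$, $\ell\in[s]$ and $n\ge q:=sm+s-\ell$ be integers. Then all $q$-dependent families $\ff_1,\ldots,\ff_s\subset 2^{[n]}$ satisfy
\begin{equation}\label{eqmain}
\sum_{i=1}^s|\ff_i|\le(\ell-1)\binom nm+s\sum_{t=m+1}^n\binom nt.
\end{equation}
\end{thm}

For $n=q$ and $\ff_1=\ldots=\ff_s$, inequality \eqref{eqmain} is Kleitman's bound \cite{Kl} on the size of a family with no $s$ pairwise disjoint members. That bound is sharp for $n\equiv 0,-1\pmod s$. We refer to \cite{CKSW} for the present state of the one-family problem and to \cite{CW} for a recent application of Theorem~\ref{main} to it.

The proof in \cite{FK} starts by passing to shifted up-sets. The case $n=q$ is settled by averaging over random disjoint sets, a method that goes back to Kleitman. Different configurations are used for $\ell=1$ and for $\ell\ge2$, and each requires a case analysis and estimates of binomial coefficients. A double induction then gives the case $n>q$. In \cite{FK2} the same authors indicated another route for $n=q$ and $\ell=1$, through Katona's circle method. A short averaging proof of a related inequality for two adjacent layers appears in \cite[Lemma~3.2]{CKSW}.

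In these arguments the sizes of the random sets are prescribed in advance. Here we let the families determine the sizes: a set grows until it enters its family, and then the next set is started. This leads to the following inequality, which we have not found in the literature.

\begin{lem}\label{key}
Let $s\ge2$, $k\ge 0$ and $sk\le q\le n$ be integers. If $\ff_1,\ldots,\ff_s\subset 2^{[n]}$ are $q$-dependent, then
\begin{equation}\label{eqkey}
\sum_{i=1}^s\ \sum_{\substack{B\in 2^{[n]}\setminus\ff_i\\ k\le|B|\le n-k}}\frac1{\binom n{|B|}}\ \ge\ q-sk+1.
\end{equation}
\end{lem}

The families from the example give equality in \eqref{eqkey} for every $k=0,\ldots,m$, and Theorem~\ref{main} follows from a single linear combination of these $m+1$ inequalities.

Two of our ingredients are classical. Counting the permutations that begin with a given set is Lubell's idea \cite{Lu}. The coefficients of the linear combination are the numbers of chains of each length in a symmetric chain decomposition of $2^{[n]}$, see \cite{BTK}. No result from these or any other papers is used in the proof. The second main result of \cite{FK}, a Hilton--Milner-type theorem for uniform families, is independent of Theorem~\ref{main} and is not treated here.

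\section{Proof of Lemma \ref{key} and Theorem \ref{main}}

\begin{proof}[Proof of Lemma \ref{key}]
Put $r:=q-sk$. Regard a permutation of $[n]$ as a word, and read it from left to right in stages $i=1,\ldots,s$. Stage $i$ opens by reading the next $k$ letters. Then it repeats the following test, in which $B$ is the set of letters read so far \textit{during stage $i$}.
\begin{itemize}
\item If $B\in\ff_i$, then stage $i$ ends.
\item If $B\notin\ff_i$, then we \textit{record} the pair $(i,B)$ and read one more letter.
\end{itemize}
The whole procedure halts as soon as $r+1$ pairs have been recorded, before any further letter is read.

We read $k$ letters to open each stage and one letter after each of the first $r$ records. Thus at most $sk+r=q\le n$ letters are needed, and the word never runs out. Stage $s$ cannot end, because the $s$ stages would then provide pairwise disjoint members of $\ff_1,\ldots,\ff_s$ of total size at most $q$. Therefore, \textit{every permutation records exactly $r+1$ pairs}. These pairs are distinct, since $B$ grows within a stage. Each of them satisfies $B\notin\ff_i$ and $k\le|B|\le k+r\le n-k$, where the last inequality uses $s\ge2$.

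On the other hand, \textit{a fixed pair $(i,B)$ is recorded by at most $|B|!\,(n-|B|)!$ permutations}. Indeed, such a permutation has the form $UVW$, where $U$ is the word read during stages $1,\ldots,i-1$ and $V$ is an ordering of $B$. Consider the map
$$UVW\longmapsto VUW.$$
Its values lie among the $|B|!\,(n-|B|)!$ permutations that begin with an ordering of $B$, so it suffices to check that it is injective. Given $VUW$, we find $V$ by cutting off the first $|B|$ letters. We then run stages $1,\ldots,i-1$ on the remaining word $UW$. The procedure never looks at unread letters, so these stages again read exactly $U$. This determines $U$ and $W$, and hence the original permutation.

Counting the records of all permutations in two ways, we obtain
$$(r+1)\,n!\ \le\ \sum_{i=1}^s\ \sum_{\substack{B\in 2^{[n]}\setminus\ff_i\\ k\le|B|\le n-k}}|B|!\,(n-|B|)!.$$
Division by $n!$ gives \eqref{eqkey}.
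\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0\le k\le m$ put $w_k:=\binom nk-\binom n{k-1}$, where $\binom n{-1}:=0$. These numbers are nonnegative since $2m\le n$, and $w_0+\ldots+w_j=\binom nj$. Multiply \eqref{eqkey} by $w_k$ and sum over $k=0,\ldots,m$.

On the left, a set $B\notin\ff_i$ of size $t$ occurs precisely for $k\le j:=\min\{m,t,n-t\}$. Its total coefficient is therefore $\binom nj/\binom nt\le 1$. On the right, we have $q-sk+1=(s-\ell+1)+s(m-k)$. Consequently,
$$\sum_{i=1}^s\bigl|2^{[n]}\setminus\ff_i\bigr|\ \ge\ (s-\ell+1)\sum_{k=0}^m w_k+s\sum_{k=0}^m(m-k)w_k\ =\ (s-\ell+1)\binom nm+s\sum_{t=0}^{m-1}\binom nt.$$
Subtracting both sides from $s2^n$ yields \eqref{eqmain}.
\end{proof}

\section{Conclusion}

The same proof gives a weighted form of Theorem~\ref{main}. Let $0\le a_0\le\ldots\le a_n$, and assign the weight $a_t$ to every $t$-element set. Use the multipliers $w_k:=a_k\binom nk-a_{k-1}\binom n{k-1}\ge0$, where $a_{-1}:=0$. A set $B\notin\ff_i$ of size $t$ now receives the coefficient $a_j\binom nj/\binom nt\le a_t$. Since the example from the introduction gives equality at each step, it maximizes the total weight of $q$-dependent families. In particular, it maximizes the sum of their $p$-biased measures for every $p\in[1/2,1)$.

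The case $k=0$, $q=n$ of Lemma~\ref{key} may be of independent interest. If a family $\ff$ of nonempty subsets of $[n]$ has no $s$ pairwise disjoint members, then
$$\sum_{B\in2^{[n]}\setminus\ff}\frac1{\binom n{|B|}}\ \ge\ \frac{n+1}s.$$
Equality holds for $\ff=\{F\subset[n]:|F\cap[sj-1]|\ge j\}$ whenever $j\ge 1$ and $sj-1\le n$. Indeed, the sum is then the expected position, in a random permutation of $[n]$, of the $j$-th letter that belongs to $[sj-1]$, and this expectation equals $j(n+1)/(sj)$.

\begin{thebibliography}{9}

\bibitem{AF} N. Alon, P. Frankl, \textit{Families in which disjoint sets have large union}, Ann. New York Acad. Sci. 555 (1989), 9--16.

\bibitem{BTK} N.G. de Bruijn, C. van Ebbenhorst Tengbergen, D. Kruyswijk, \textit{On the set of divisors of a number}, Nieuw Arch. Wiskunde (2) 23 (1951), 191--193.

\bibitem{CKSW} C. Chi, A. Kupavskii, G. Sokolov, Y. Wang, \textit{Solution of the Erd\H os--Kleitman matching problem for large matchings}, arXiv:2612.09792 (2026).

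\bibitem{CW} C. Chi, Y. Wang, \textit{New extremal ranges and constructions of the Erd\H os--Kleitman problem}, arXiv:2605.09535 (2026).

\bibitem{FK} P. Frankl, A. Kupavskii, \textit{Two problems on matchings in set families -- in the footsteps of Erd\H os and Kleitman}, J. Combin. Theory Ser. B 138 (2019), 286--313; arXiv:1607.06126.

\bibitem{FK2} P. Frankl, A. Kupavskii, \textit{New inequalities for families without $k$ pairwise disjoint members}, arXiv:1804.03581 (2018).

\bibitem{Kl} D.J. Kleitman, \textit{Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint}, J. Combin. Theory 5 (1968), 157--163.

\bibitem{Lu} D. Lubell, \textit{A short proof of Sperner's lemma}, J. Combin. Theory 1 (1966), 299.

\end{thebibliography}

\end{document}
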